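\documentclass[11pt]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\ve{\varepsilon}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\K{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\cD{{\mathcal D}}
\def\fE{{\mathfrak E}}
\def\fJ{{\mathfrak J}}
\def\wh{\widehat}
\def\Prim{\operatorname{Prim}}
\def\id{\operatorname{id}}

\title[Non-simple real C*-algebras and their symmetries]{The Classification of Non-simple Real Purely Infinite C*-algebras and Their Symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that ideal-related equivariant real $KK$-theory classifies the amenable, shift-absorbing actions of a countable group on separable nuclear real C*-algebras with stable, $\cO_\infty$-stable complexification. The ideal structure is arbitrary. The theorem also covers actions on complex C*-algebras, including actions in which some group elements are conjugate linear.
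\end{abstract}

\maketitle

\section{Introduction}

In this paper we classify real purely infinite C*-algebras which need not be simple, together with group actions on them. Boersema showed in \cite{Range} that every countable acyclic {\it CRT}-module is the united $K$-theory of a real Kirchberg algebra, and he proposed a real counterpart to the classification of Kirchberg and Phillips \cite{Kirchberg, Phillips}. That counterpart was proved by Boersema, Ruiz and Stacey \cite{BRS}.

The complex theory goes further in two directions. Kirchberg removed simplicity by using ideal-related $KK$-theory, and a complete proof was given by Gabe \cite{Gabe2}. Gabe and Szab\'o \cite{GS} kept simplicity and classified group actions by equivariant $KK$-theory. Pagliero and Szab\'o \cite{PS} combined the two directions for $\cO_2$-stable actions, where all $KK$-theory vanishes. To our knowledge neither direction has been carried out over $\R$, and their common generalization has not been available over either field. We prove that common generalization for countable groups.

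Let $G$ be a countable discrete group. A real $G$-algebra is a real C*-algebra $A$ with an action $\alpha$ of $G$. We write $A_\C$ for its complexification and $\K$ for the compact operators on the real space $\ell^2$. We also put $A_\infty=\ell^\infty(A)/c_0(A)$, and we use Kirchberg's central sequence algebra
$$F(A)=(A_\infty\cap A')/\{c \mid cA=0\}\;,$$
which is unital when $A$ is separable. As in \cite{Range}, the hypotheses are placed on the complexification.

\begin{defn}\label{adm}
A real $G$-algebra $A$ is \emph{admissible} if
\begin{enumerate}
\item[(a)] $A_\C$ is separable and nuclear, and the action on it is amenable;
\item[(b)] $F(A_\C)$ contains isometries $s_g$, $g\in G$, with mutually orthogonal ranges and $\alpha_g(s_h)=s_{gh}$;
\item[(c)] the fixed point algebra $F(A_\C)^G$ contains a unital copy of $\cO_\infty$.
\end{enumerate}
\end{defn}

Condition (b) is the isometric shift absorption of \cite{GS}. Every action of an amenable group is amenable. For trivial $G$ the definition says just that $A_\C$ is separable, nuclear and $\cO_\infty$-stable. Examples are plentiful. Let $G$ permute the generators of the real Cuntz algebra $\cO=\cO_\infty^\R$, with one free orbit and infinitely many fixed generators. Then $A\otimes\cO^{\otimes\infty}$ is admissible for every $A$ satisfying (a).

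Let $X$ be a topological space with an action of $G$ and a commuting involution, possibly the identity. We say that $A$ is \emph{over $X$} if we have fixed a $G$-equivariant homeomorphism $\Prim(A_\C)\cong X$ which carries complex conjugation to the involution. The ideals of $A_\C$ are then written $A(U)$, for $U\subseteq X$ open. The invariant is the group $KK^G(X;A,B)$, built from those real equivariant Kasparov cycles which respect these ideals. It is described in Section~\ref{cycles}.

Let $\wh A=A\rtimes G$ be the full crossed product, graded by the subspaces $A\delta_g$. For $A$ and $B$ over $X$, a \emph{morphism} $\phi\colon A\to B$ is a $*$-homomorphism $\wh A\to\wh B$ with
$$\phi(A\delta_g)\subseteq B\delta_g \quad\text{and}\quad \phi_\C(A(U))\subseteq B(U)$$
for all $g$ and $U$. It is \emph{full} if $\phi_\C(A(U))$ generates $B(U)$ for every $U$. A bijective full morphism has the form $a\delta_g\mapsto\phi(a)u_g\delta_g$, where $u_g=\phi(\delta_g)\delta_g^*$ is a cocycle in $M(B)$. It is therefore the same thing as a \emph{cocycle conjugacy over $X$}, and for trivial $G$ it is an isomorphism inducing the identity on $X$. Two morphisms are \emph{asymptotically unitarily equivalent} if $u_t\phi(x)u_t^*\to\psi(x)$ for all $x\in\wh A$, for a continuous path of unitaries $u_t\in 1+B$.

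\begin{thm}\label{main}
Let $A$ and $B$ be admissible real $G$-algebras over $X$.
\begin{enumerate}
\item[(1)] Suppose that $A_\C$ and $B_\C$ are stable. Then every $\kappa\in KK^G(X;A,B)$ is the class of a full morphism, unique up to asymptotic unitary equivalence. If $\kappa$ is invertible, the morphism can be chosen to be a cocycle conjugacy over $X$.
\item[(2)] Suppose that $A$ and $B$ are unital. Then $\kappa\in KK^G(X;A,B)$ is the class of a cocycle conjugacy over $X$ if and only if it is invertible and carries $[1_A]$ to $[1_B]$ in $KO_0(B)$.
\end{enumerate}
\end{thm}

For trivial $G$ this is the real form of Kirchberg's classification of non-simple algebras. If $X$ is also a point, we recover the classification by united $K$-theory of \cite{BRS} from the universal coefficient theorem of \cite{UCT}. A complex C*-algebra, viewed as a real one, has a non-simple complexification. For this reason Theorem~\ref{main} contains its own complex version, as well as a classification of actions with conjugate linear elements. We treat only discrete groups, whereas \cite{GS} and \cite{PS} allow locally compact ones. We prove no universal coefficient theorem for $KK^G(X)$.

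The general plan is Kirchberg's, in the form given to it in \cite{Gabe2} and \cite{GS}. An $\cO_2$-embedding theorem supplies one large morphism, and $\cO_\infty$ is used to compress its infinite repeat. The stable uniqueness theorems used in those papers, and the recent general version of Szab\'o \cite{Szabo}, are proved for complex algebras. We replace them by an index computation in an asymptotic commutant.

In Section~\ref{cycles} we set up the invariant and show that a full morphism weakly contains every bimodule. Section~\ref{unique} proves uniqueness. In Section~\ref{absorb} we show that $\cO_\infty$-stability descends from $A_\C$ to $A$. Section~\ref{exist} proves existence and completes the proof of Theorem~\ref{main}. The last two sections contain applications.

We will use two results about complex algebras, which we state here.

\begin{thm}\label{tools}~
\begin{enumerate}
\item[(1)] {\rm(\cite{PS}; for trivial $G$, Kirchberg, see \cite{Gabe1}.)} Let $G$ act on separable nuclear stable complex C*-algebras $C$ and $C'$. Suppose that both actions are amenable and isometrically shift-absorbing, and absorb the trivial action on $\cO_2$. Then every equivariant homeomorphism $\Prim C\to\Prim C'$ is induced by a cocycle conjugacy.
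\item[(2)] {\rm(\cite[Theorem~3.3]{Gabe1}.)} Let $C$ be nuclear, let $\theta\colon C\to C'$ be a $*$-homomorphism, and let $\rho\colon C\to C'$ be completely positive. If $\rho(c)$ lies in the closed ideal generated by $\theta(c)$ for each $c\geq0$, then $\rho$ is a point-norm limit of maps $\sum_{j=1}^n b_j^*\theta(\cdot)b_j$ with $b_j\in C'$.
\end{enumerate}
\end{thm}

We also use Cuntz's theorem \cite{Cuntz} that two properly infinite full projections with the same $K_0$-class are Murray--von Neumann equivalent. Its proof takes place in the semigroup of projections and is valid over $\R$.

\section{Representations and Cycles}\label{cycles}

This section describes the invariant and proves a weak containment result which is needed for both existence and uniqueness. All algebras are separable and all Hilbert modules are countably generated. We write $F^\infty=F\otimes\ell^2$. If $\Lambda$ is a nuclear real C*-algebra with trivial action, we put $(B\otimes\Lambda)(U)=B(U)\otimes\Lambda_\C$, and we allow such tensor products as targets.

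An \emph{equivariant bimodule} is a real Hilbert $B$-module $F$ with a compatible action of $G$ and an equivariant homomorphism $\pi\colon A\to\cL(F)$, such that
\begin{equation}\label{ideal}
\pi(A(U))F_\C\subseteq F_\C\, B(U)\qquad\text{for all open } U\subseteq X\;.
\end{equation}
We write $g(T)$ for the induced action on operators. A \emph{Kasparov cycle} $(F_0,F_1,T)$ consists of two equivariant bimodules and an operator $T\in\cL(F_0,F_1)$ for which
$$T\pi(a)-\pi(a)T,\quad (T^*T-1)\pi(a),\quad (TT^*-1)\pi(a),\quad (g(T)-T)\pi(a)$$
are always compact. It is \emph{degenerate} if these operators are zero. The group $KK^G(X;A,B)$ consists of the cycles modulo homotopy, where a homotopy is a cycle over $B\otimes C[0,1]$. For complex algebras see \cite{MN, Gabe2, Szabo}.

Kasparov's theory \cite{Kas1, Kas2} is developed for real algebras as well as complex ones. Condition \eqref{ideal} does not involve $T$. It passes to direct sums, to invariant submodules, to interior tensor products, and to exterior products with $\Lambda$-modules. Hence his constructions apply unchanged and give the following.
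\begin{enumerate}
\item[(K1)] There is an associative product, and $\Lambda\mapsto B\otimes\Lambda$ is a functor from the real $KK$-category to $KK^G(X)$.
\item[(K2)] If a cycle has class zero, then its sum with some degenerate cycle is operator homotopic to a degenerate cycle.
\end{enumerate}
Let us recall the reason for (K2), from \cite[\S6]{Kas1} and \cite{Skandalis}. The two evaluations $C[0,1]\to\R$ become operator homotopic after adding degenerate cycles. Taking the product of a homotopy with this operator homotopy gives the same relation between its two ends. All bimodules which occur in the product satisfy \eqref{ideal}.

It will be convenient to work with crossed products, in the spirit of Baaj--Skandalis duality \cite{BS}. For a Hilbert $B$-module $F$, let $\wh F=F\otimes_B\wh B$, graded by the subspaces $F\delta_g$. Then $\cL(F)\subseteq\cL(\wh F)$, and an approximate unit of $\K(F)$ is also one for $\K(\wh F)$. A \emph{representation} on $F$ is a homomorphism $\pi\colon\wh A\to\cL(\wh F)$ with $\pi(A\delta_g)F\subseteq F\delta_g$ whose restriction to $A$ satisfies \eqref{ideal}. It is \emph{proper} if its range lies in $\K(\wh F)$. A proper representation is \emph{full} if $\langle F_\C,\pi(A(U))F_\C\rangle$ has dense span in $B(U)$ for every $U$.

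An equivariant bimodule gives a representation by $\pi(a\delta_g)\xi=\pi(a)(g\xi)\delta_g$. Conversely, the essential part $F'=\overline{\pi(A)F}$ of a representation is an equivariant bimodule, with the action determined by
$$g(\pi(a)\xi)\,\delta_g=\pi(\alpha_g(a)\delta_g)\xi\;.$$
A morphism $A\to B$ is a proper representation on $B$. By the stabilization theorem, every proper representation gives a morphism $A\to B\otimes\K$.

A \emph{graded cycle} $(\pi_0,\pi_1,T)$ consists of representations on $F_0$ and $F_1$ and an operator $T\in\cL(F_0,F_1)$ such that
$$T\pi_0(x)-\pi_1(x)T,\qquad (T^*T-1)\pi_0(x),\qquad (TT^*-1)\pi_1(x)$$
are compact for all $x\in\wh A$. On equivariant bimodules this is the same as a Kasparov cycle.

\begin{lemma}\label{graded}
Every graded cycle has a class in $KK^G(X;A,B)$. This class is additive and homotopy invariant, and it is the usual class for a Kasparov cycle.
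\end{lemma}

\begin{proof}
Identify the essential part $F_i'$ with $A\otimes_AF_i$, and let $L_a\colon F_i\to F_i'$ be the adjointable operator $\xi\mapsto\pi_i(a)\xi$. Choose a $T$-connection $T'\colon F_0'\to F_1'$. Thus $T'L_a-L_aT$ and $T'^*L_a-L_aT^*$ are compact for $a\in A$. For $a,b\in A$ and $x\in\wh A$, the element $axb^*$ acts on $\wh{F_i'}$ as $L_a\pi_i(x)L_b^*$. It follows that $(F_0',F_1',T')$ is a Kasparov cycle. Two choices of $T'$ differ by an operator whose products with $A$ are compact, so they give the same class. The construction respects sums and can be applied to a homotopy. For a Kasparov cycle it is the product with $1_A$.
\end{proof}

In particular a proper representation $\pi$ has a class $[\pi]=[\pi,0,0]$. Composition of morphisms corresponds to the tensor product of their essential parts, and hence to the Kasparov product. Asymptotically unitarily equivalent morphisms are homotopic up to conjugation by a unitary, so they have the same class.

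For equivariant bimodules $F$ and $E$, write $F\prec E$ if there are contractions $W_n\in\cL(F,E^\infty)$ with
\begin{equation}\label{weak}
W_n^*\,\pi_{E^\infty}(a)\,g(W_n)\longrightarrow\pi_F(a)\quad\text{strictly, for all } a\in A,\ g\in G\;.
\end{equation}
This relation is transitive, by a diagonal argument. Condition \eqref{weak} says that $W_n^*\pi_{E^\infty}(x)W_n\to\pi_F(x)$ strictly for all $x\in\wh A$. It implies
\begin{equation}\label{weak2}
(\pi_{E^\infty}(x)W_n-W_n\pi_F(x))k\to0\quad\text{and}\quad(W_n^*W_n-1)\pi_F(x)k\to0
\end{equation}
for $k\in\K(F)$. For the first limit, multiply the expression on the left by its adjoint, expand, and use $W_n^*W_n\leq1$. The second follows from the first.

\begin{prop}\label{dominate}
Let $A$ be admissible and let $E$ be a proper full equivariant bimodule. Then $F\prec E$ for every equivariant bimodule $F$.
\end{prop}

\begin{proof}
It is enough to prove this for the complexifications. Indeed, if $W_n=W_n'+iW_n''$ satisfies \eqref{weak}, then taking real parts shows that the real column $(W_n',W_n'')$ is a contraction satisfying \eqref{weak}. So we work over $\C$ and prove
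$$F\;\prec\;\ell^2(G)\otimes F\;\prec\;\ell^2(G)\otimes E\;\prec\;E\;,$$
where $G$ acts diagonally on the middle terms.

By amenability (see \cite{OS}) there are finitely supported functions $f_n\colon G\to A_\C$ with $\sum_hf_n(h)^*f_n(h)\leq1$ and
$$\sum_hf_n(h)^*\,a\,\alpha_g(f_n(g^{-1}h))\longrightarrow a\qquad(a\in A_\C,\ g\in G)\;.$$
The operators $\xi\mapsto(\pi_F(f_n(h))\xi)_{h\in G}$ give the first relation.

For the second, let $k\in\K(F)$ be a positive contraction. If $a\geq0$ generates $A(U)$, then by fullness $\pi_E(a)$ generates the ideal of $\K(E\oplus F)$ corresponding to $B(U)$. This ideal contains $k\pi_F(a)k$. By Theorem~\ref{tools}(2), the map $k\pi_F(\cdot)k$ is approximated by maps $b^*\pi_{E^\infty}(\cdot)b$ with $b\in\K(F,E^\infty)$. Replace $b$ by $\pi_{E^\infty}(u)b$, where $u$ belongs to an approximate unit of $A_\C$. If $u^2$ is included among the elements on which we approximate, the new operator has norm at most slightly more than $1$, and we rescale it. Letting $k$ run through an approximate unit, we get contractions $W_n$ satisfying \eqref{weak} for $g=1$. The diagonal operators $\bigoplus_{h\in G}h(W_n)$ are $G$-invariant, and they give the second relation.

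For the third, represent $s_h$ from Definition~\ref{adm}(b) by a sequence $(s_{h,n})$. For a finite set $K\subseteq G$ and a positive contraction $u\in A_\C$, define
$$W\colon\ell^2(G)\otimes E\to E\;,\qquad W\zeta=\sum_{h\in K}\pi_E(us_{h,n})\zeta(h)\;.$$
Then $\limsup_n\|W\|\leq1$. For $h,h'\in K$, the $(h,gh')$ entry of $W^*\pi_E(a)g(W)$ is
$$\pi_E\big(s_{h,n}^*\,ua\alpha_g(u)\,\alpha_g(s_{h',n})\big)\;,$$
and all other entries vanish. As $n\to\infty$ this tends to $\pi_E(ua\alpha_g(u))$ if $h=gh'$, and to $0$ otherwise. Let $K$ increase to $G$, let $u$ run through an approximate unit, and rescale. This gives \eqref{weak}.
\end{proof}

\section{Uniqueness}\label{unique}

The goal of this section is to show that a full morphism is determined by its class. Let $\cO$ be the real Cuntz algebra with generators $s_1,s_2,\dots$, and let $\cD=\cO^{\otimes\infty}$. From now on both carry the trivial action. The unital inclusions of $\R$ in $\cO$ and in $\cD$ induce isomorphisms on complex $K$-theory. So they induce isomorphisms on united $K$-theory \cite[Theorem~1.2]{Range}, and they are $KK$-equivalences by \cite{UCT}.

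\begin{prop}\label{uniq}
Let $A$ be admissible and of the form $A_0\otimes\cD$, and let $\phi,\psi\colon A\to B$ be full morphisms with the same class in $KK^G(X;A,B)$. Then there is a continuous path of contractions $v_t\in B$ such that, for all $x\in\wh A$,
$$v_t\phi(x)-\psi(x)v_t\to0\;,\qquad v_t^*v_t\phi(x)\to\phi(x)\;,\qquad v_tv_t^*\psi(x)\to\psi(x)\;.$$
If $B=B_0\otimes\K$, then $\phi$ and $\psi$ are asymptotically unitarily equivalent.
\end{prop}

Call a sequence of isometries with mutually orthogonal ranges a \emph{Cuntz sequence}. Such sequences correspond to unital homomorphisms from $\cO$.

\begin{lemma}\label{homotopy}
The two factor embeddings $\cO\to\cO\otimes\cO$ are homotopic through unital homomorphisms. Consequently there is a continuous path of Cuntz sequences $(s_i(r))_i$ in $\cD$, $r\geq1$, such that each $s_i(r)$ is asymptotically central as $r\to\infty$.
\end{lemma}

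\begin{proof}
Any two linear isometries of $\ell^2$ are joined by a strongly continuous path of isometries. Hence $(s_i)$ is homotopic to $(s_{2i})$. Two Cuntz sequences $(t_i)$ and $(t_i')$ with $t_i^*t_j'=0$ for all $i,j$ are joined by the sequences $(t_i\cos r+t_i'\sin r)$. Therefore
$$(s_i\otimes1)\simeq(s_{2i}\otimes1)\simeq(s_1\otimes s_{2i+1})\simeq(1\otimes s_{2i})\simeq(1\otimes s_i)\;.$$
For the last claim, run this homotopy in the $n$th and $(n+1)$st factors of $\cD$ while $n\leq r\leq n+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{uniq}]
Let $E=\overline{\phi(A)B}$ and $E'=\overline{\psi(A)B}$ be the essential parts. By (K2) there are equivariant bimodules $F_0=E\oplus H_0$ and $F_1=E'\oplus H_1$, and a norm continuous path of cycles $(F_0,F_1,T_s)$, $0\leq s\leq1$, with the following properties. The cycle at $s=1$ is degenerate, and $T_0=0\oplus S$ with $(H_0,H_1,S)$ degenerate. Let $\pi$ be the representation on $F=F_0\oplus F_1$.

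Consider the bounded continuous paths $c_t\in\cL(F)$, $t\geq0$, with $[c_t,\pi(x)]\to0$ for all $x\in\wh A$. Let $\fE$ be their quotient by the paths with $c_t\pi(x)\to0$ for all $x$. This is a unital real C*-algebra. Let $\fJ$ be the ideal of elements represented by paths in $\K(F)$. If $u_t$ is a continuous approximate unit of $A$, then $\pi(u_t)$ represents $1\in\fE$. So an element of $\fE$ lies in $\fJ$ whenever it has a representative with $c_t\pi(A)\subseteq\K(F)$ for all $t$. Let $p_0,p_1,e,e'\in\fE$ be the projections onto $F_0,F_1,E,E'$. Then $e,e'\in\fJ$.

We first show that $[e]=[e']$ in $KO_0(\fJ)$. As in \cite{CH}, choose a continuous approximate unit $h_t$ of $\K(F)$ which is quasicentral for $\pi(\wh A)$. The paths $p_1(1-h_t)T_s$ define elements $c(s)\in\fE$, depending continuously on $s$. Modulo $\fJ$, each $c(s)$ is a partial isometry from $p_0$ to $p_1$. It therefore has an index in $KO_0(\fJ)$, and this index does not depend on $s$. Modulo $\fJ$ we have $c(1)=T_1$ and $c(0)=S$. Now $T_1$ is a partial isometry in $\fE$ from $p_0$ to $p_1$, so its index is zero. Likewise $S$ is a partial isometry in $\fE$ from $p_0-e$ to $p_1-e'$, so its index is $[e]-[e']$. This proves the claim.

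The isometries $s_i(r)$ of Lemma~\ref{homotopy} are invariant multipliers of $A$. They act on $E$ and asymptotically commute with $\pi(\wh A)$ there. Hence $e$ is properly infinite.

Next we show that $e$ is full in $\fJ$. Let $c\in\fJ$ be represented by $c_t\in\K(F)$, and fix a dense sequence $(x_j)$ in $\wh A$. By Proposition~\ref{dominate} there are contractions $W_m\in\cL(F,E^\infty)$ for which the expressions in \eqref{weak2} have norm less than $1/m$ when $x\in\{x_1,\dots,x_m\}$ and $k=c_t$ with $t\leq m+1$. We place the $W_m$ in mutually orthogonal copies of $E^\infty$ inside $E^\infty$, and put
$$V_t=\big((m+1-t)^{1/2}W_m+(t-m)^{1/2}W_{m+1}\big)c_t\qquad(m\leq t\leq m+1)\;.$$
This is a continuous path in $\K(F,E^\infty)$. For all $x$ it satisfies
$$\pi_{E^\infty}(x)V_t-V_t\pi(x)\to0\quad\text{and}\quad(V_t^*V_t-c_t^*c_t)\pi(x)\to0\;.$$
Define $R_r\colon E^\infty\to E$ by $R_r(\xi_i)=\sum_is_i(r)\xi_i$. These maps preserve inner products and depend strongly continuously on $r$. For $V\in\K(F,E^\infty)$ the operator $R_rV$ is compact, and
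$$\pi_E(x)R_rV-R_r\pi_{E^\infty}(x)V\to0\qquad(r\to\infty)\;,$$
uniformly on compact sets of $V$ and $x$. So if a continuous function $r(t)$ grows fast enough, the path $R_{r(t)}V_t$ defines an element $V\in\fJ$ with $V=eV$ and $V^*V=c^*c$. Thus $e$ is full.

The same arguments apply to $e'$. By Cuntz's theorem, $e$ and $e'$ are equivalent in $\fJ$. Lifting a partial isometry to a path of contractions in $\K(E,E')\subseteq B$ gives $v_t$.

Finally suppose that $B=B_0\otimes\K$. There is a continuous path of square-zero contractions $z_r\in\K$ with $z_r^*z_r\to1$ strictly: move the first basis vectors far out, and interpolate by rotations. Tensor it with an approximate unit of $B_0$ and reparametrize. We get a path $w_t\in B$ such that, modulo paths tending to zero, $w^2=0$ and $w^*w$ is a unit for $v$ and for $\wh B$. In particular $vw=0$.

If $z^2=0$ and $z^*zy=y$, then $\exp(\frac\pi2(z-z^*))y=zy$. Let $u_1$ and $u_2$ be these exponentials for $z=wv$ and for $z=w$. Then
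$$u_1\phi(x)u_1^*=w\psi(x)w^*=u_2\psi(x)u_2^*\;.$$
The unitary $u_2^*u_1$ is represented by a path of unitaries in $1+B$, which completes the proof.
\end{proof}

\section{Absorption}\label{absorb}

Proposition~\ref{uniq} assumes a real tensor factor, while Definition~\ref{adm} provides only complex central sequences. In this section we close that gap.

\begin{prop}\label{abs}
An admissible algebra $A$ over $X$ is cocycle conjugate over $X$ to $A\otimes\cD$. If $A_\C$ is stable, then $A$ is cocycle conjugate over $X$ to $A\otimes\cD\otimes\K$.
\end{prop}

We need two lemmas. The first is the usual one-sided intertwining, as in \cite[Proposition~2.3.5]{Rordam}.

\begin{lemma}\label{intertwine}
Let $\phi\colon A\to B$ be a full morphism which is injective on $\wh A$. Suppose that for all finite sets $P\subseteq\wh A$ and $Q\subseteq\wh B$ and all $\ve>0$, there is a unitary $w\in1+B$ with
$$\|[w,\phi(x)]\|<\ve\quad(x\in P)\;,\qquad\operatorname{dist}(w^*yw,\phi(\wh A))<\ve\quad(y\in Q)\;.$$
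Then there is a cocycle conjugacy $\Phi\colon A\to B$ over $X$. If $w$ can always be joined to $1$ through unitaries in $1+B$ satisfying the first inequality, then $\Phi$ can be chosen asymptotically unitarily equivalent to $\phi$.
\end{lemma}

\begin{proof}
Take dense sequences $(x_i)$ in $\wh A$ and $(y_i)$ in $\wh B$. Inductively choose unitaries $w_n$ and elements $x_{i,n}\in\wh A$, $i\leq n$, as follows. We require
$$\|w_n^*\cdots w_1^*y_iw_1\cdots w_n-\phi(x_{i,n})\|<2^{-n}\;,$$
and we require $w_n$ to commute within $2^{-n}$ with $\phi(x_i)$ for $i\leq n$ and with $\phi(x_{i,m})$ for $i\leq m<n$. Then the maps $\operatorname{Ad}(w_1\cdots w_n)\circ\phi$ converge pointwise to an isometric morphism $\Phi$. Since $\|y_i-\Phi(x_{i,n})\|\leq2^{1-n}$, it is onto. It is full because it is approximately unitarily equivalent to $\phi$. For the last statement, concatenate the paths.
\end{proof}

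The second lemma produces real isometries from complex ones. For complex algebras, much stronger statements about tensor powers are announced in \cite{OpenAI}, in answer to a question of Kirchberg and R\o rdam. We do not use them.

\begin{lemma}\label{powers}
Let $R$ be a unital real C*-algebra such that $R_\C$ contains a unital copy of $\cO_\infty$. Then some finite maximal tensor power of $R$ contains two isometries with orthogonal ranges.
\end{lemma}

\begin{proof}
All tensor products here are maximal, and representations are non-zero unital representations of the complexification. In an irreducible representation of a tensor product, the tensor factors generate commuting von Neumann factors. So a product of non-zero elements from different tensor factors is non-zero.

Let $a+ib$, with $a,b\in R$, be the range projection of a generator of $\cO_\infty$. It is not central in any representation. Since $a^*=a$ and $b^*=-b$, the element
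$$y=a\otimes1+1\otimes a+b\otimes b\in R\otimes R$$
is self-adjoint. We claim that it is not a scalar in any representation. Otherwise it is a scalar in an irreducible one. Taking two commutators gives $[b,d]\otimes[b,d']=0$ there, for all $d,d'\in R$. So one of $b\otimes1$ and $1\otimes b$ is central, say the first. Then $0=[y,d\otimes1]=[a,d]\otimes1$, so $(a+ib)\otimes1$ is central, a contradiction.

It follows that there is $\delta>0$ such that the spectrum of $y$ has diameter at least $\delta$ in every representation. Indeed, a sequence of representations with diameters tending to zero would have an ultraproduct in which $y$ is a scalar.

In any irreducible representation of $R\otimes R$, functional calculus on $y$ gives orthogonal real positive elements $u$ and $v$ with non-zero images. Then $udv$ has non-zero image for some real $d$, and $(udv)^2=0$. Hence finitely many real square-zero elements $z_1,\dots,z_n$ generate $(R\otimes R)_\C$ as an ideal.

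Put $L=2\|y\|+1$ and choose $m$ with $m\delta\geq2nL$. Let $Y$ be the sum of the $m$ copies of $y$ in $(R\otimes R)^{\otimes m}$. In an irreducible representation, the spectrum of $Y$ contains the sum of the spectra of the copies. Changing one summand at a time from its minimum to its maximum, we find an increasing chain in the spectrum with steps less than $L$ and total length at least $2nL$. For $j=1,\dots,n$, let $f_j\geq0$ be a continuous function on $\R$ which is positive exactly on $((j-1)L,jL)+nL\Z$. Then the real elements $f_j(Y)$ are mutually orthogonal, and each is non-zero in every irreducible representation. So each is full. Therefore
$$z=\sum_{j=1}^nf_j(Y)\otimes z_j$$
is a real full element with $z^2=0$.

Let $h=z^*z$, and let $\precsim$ denote Cuntz subequivalence over $\R$. We have $h\oplus h\precsim1$, since $h$ is orthogonal to $zz^*$. By fullness $1=\sum c_i^*hc_i$ with complex $c_i$, and taking real parts gives $1\precsim h^{\oplus k}$ for some $k$. Finally $R_\C$ embeds unitally in $M_2(R)$, so $1_R^{\oplus2k}\precsim1_R^{\oplus2}$. After tensoring with one more copy of $R$ we obtain
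$$1\oplus1\;\precsim\;(h\otimes1_R)^{\oplus2k}\;\precsim\;(h\otimes1_R)^{\oplus2}\;\precsim\;1\;.$$
Polar decomposition gives the two isometries.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{abs}]
The algebra $F(A)^G$ has complexification $F(A_\C)^G$. It is the quotient of $A_\infty\cap\wh A'$ by the annihilator of $A$. Passing to a subsequence defines a unital endomorphism of it, and a suitable subsequence makes the image of one given separable subalgebra commute with another. So if $R$ is a separable unital subalgebra, every maximal tensor power of $R$ maps unitally into $F(A)^G$. By Definition~\ref{adm}(c) and Lemma~\ref{powers}, $F(A)^G$ contains a Cuntz sequence. Taking commuting copies again, we get a unital homomorphism $\lambda\colon\cD\to F(A)^G$.

Next apply Proposition~\ref{uniq}, with trivial group and with $X$ a point, to the two factor embeddings $\cD\to\cD\otimes\cD$. They have the same class because $\R\to\cD$ is a $KK$-equivalence. So for a finite set of elements $d\in\cD$ there is a unitary $u$ with $u^*(1\otimes d)u$ as close as we like to $d\otimes1$. We may suppose that $u$ and these elements involve only finitely many copies of $\cO$. By Lemma~\ref{homotopy}, $u$ is homotopic to a copy $u'$ of itself which involves only other copies of $\cO$. Replacing $u$ by $uu'^*$, we may assume that $u$ is a product of exponentials of skew-adjoint elements.

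Put $C=A\otimes\cD$. The map $\lambda\otimes\id$ sends $\cD\otimes\cD$ unitally into the quotient of $C_\infty\cap(\wh A\otimes1)'$ by the annihilator of $A\otimes1$. Lifting exponentials, we lift the image of $u$ to a unitary $w\in1+C_\infty$ commuting with $\wh A\otimes1$. For $x\in\wh A$ and $d$ in the finite set, $w^*(x\otimes d)w$ is close to $x\lambda(d)\otimes1$, which lies in $(\wh A\otimes1)_\infty$. So Lemma~\ref{intertwine} applies to $\id\otimes1\colon A\to C$, and this proves the first statement.

Suppose that $A_\C$ is stable. It embeds non-degenerately in $M_2(A)$, so $A\oplus A\cong A\otimes\ell^2$ as Hilbert $A$-modules. By the first statement $M(A)$ contains two isometries with orthogonal ranges, so $A\oplus A$ is a direct summand of $A$. The stabilization theorem now gives $A\cong A\otimes\ell^2$. Tensoring this module isomorphism with $\wh A$ and passing to compact operators gives a cocycle conjugacy $A\to A\otimes\K$ over $X$.
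\end{proof}

\section{Existence}\label{exist}

In this section we realize every class by a full morphism. Together with the previous two sections, this will prove Theorem~\ref{main}.

\begin{prop}\label{ex}
Let $A$ and $B$ be admissible over $X$. Every element of the group $KK^G(X;A,B\otimes\cD\otimes\K)$ is the class of a full morphism.
\end{prop}

We first construct a single full morphism.

\begin{lemma}\label{theta}
There is a full morphism $A\to B\otimes\cD\otimes\K$.
\end{lemma}

\begin{proof}
By Theorem~\ref{tools}(1), the complex algebras $A_\C\otimes\cO_2\otimes\K_\C$ and $B_\C\otimes\cO_2\otimes\K_\C$ are cocycle conjugate by a map inducing the identity on $X$. Precede this map by $a\mapsto a\otimes1\otimes e_{11}$, and follow it by a non-unital embedding of $\cO_2$ in $\cD_\C$. We get a graded complex homomorphism $\theta_0$ from $\wh A_\C$ to the crossed product of $(B\otimes\cD\otimes\K)_\C$, such that $\theta_0(A(U))$ generates the ideal belonging to $U$.

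Restrict $\theta_0$ to $\wh A$ and compose it with the inclusion $\C\subseteq M_2(\R)$. The complexification of the resulting real map is unitarily equivalent to the direct sum of $\theta_0$ and $x\mapsto\overline{\theta_0(\overline x)}$. Conjugation induces the same involution of $X$ for $A$ as for $B$. So the second summand also carries $A(U)$ to a generating set of the ideal belonging to $U$.
\end{proof}

The next lemma is a form of the absorption theorem of Voiculescu and Kasparov, with the usual proof. Call an operator \emph{locally compact} if its products with $\wh A$ are compact.

\begin{lemma}\label{voic}
If $F\prec E$, then there is a Kasparov cycle of the form $(F\oplus E^\infty,E^\infty,T)$.
\end{lemma}

\begin{proof}
We also have $F^\infty\prec E$. Write $\pi$ for the representation on $F^\infty$. Using a quasicentral approximate unit, choose positive $d_n\in\K(F^\infty)$ with $\sum d_n^2=1$ strictly and $\sum\|[d_n,\pi(x_j)]\|<\infty$ for a dense sequence $(x_j)$ in $\wh A$. Choose contractions $W_n$ for which the expressions in \eqref{weak2} have norm at most $2^{-n}$ when $k=d_n$ and $x\in\{x_1,\dots,x_n\}$. Let
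$$V=(W_nd_n)_n\colon F^\infty\to(E^\infty)^\infty\cong E^\infty\;.$$
Then $\pi_{E^\infty}(x_j)V-V\pi(x_j)$ and $(V^*V-1)\pi(x_j)$ are norm convergent sums of compact operators. So $V$ intertwines the representations modulo compact operators, and it is an isometry modulo locally compact operators.

Let $S\colon F\oplus F^\infty\to F^\infty$ be the obvious unitary, and define
$$T(\xi,\eta)=VS(\xi,V^*\eta)+(1-VV^*)\eta\;.$$
This operator intertwines the representations modulo compact operators, and it is unitary modulo locally compact operators.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ex}]
Put $B'=B\otimes\cD$, and let $\Gamma\subseteq KK^G(X;A,B')$ be the set of classes of proper representations. It is closed under addition. Fix a unital isomorphism $\mu\colon\cD\otimes\cO\to\cD$. For a projection $p\in\cO$, the endomorphism $d\mapsto\mu(d\otimes p)$ has class $[p]$ in $KK(\cD,\cD)=\Z$. The projection $1-s_1s_1^*-s_2s_2^*$ has class $-1$, so by (K1) the set $\Gamma$ is a subgroup. Taking $p=1$, we see that $\kappa\in\Gamma$ as soon as the image of $\kappa$ in $KK^G(X;A,B'\otimes\cO)$ is a difference of classes of proper representations.

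We show that $\Gamma$ is the whole group. Lemma~\ref{theta} gives a proper full equivariant bimodule $E$ over $B'$, with representation $\theta$. Let $(F_0,F_1,T)$ be any Kasparov cycle. By Proposition~\ref{dominate} and Lemma~\ref{voic}, there is a cycle $(F_1\oplus E^\infty,E^\infty,T')$. The usual rotation homotopy gives
$$[F_0,F_1,T]+[F_1\oplus E^\infty,E^\infty,T']=[F_0\oplus E^\infty,E^\infty,T'(T\oplus1)]\;.$$
So it suffices to treat a class $\kappa=[F,E^\infty,T]$, and we may assume that $\|T\|\leq1$.

The operator
$$\begin{pmatrix}T&(1-TT^*)^{1/2}\\-(1-T^*T)^{1/2}&T^*\end{pmatrix}\colon F\oplus E^\infty\to E^\infty\oplus F$$
is unitary. If we use the zero representation on both second summands, it is a locally compact perturbation of $T\oplus0$, so it also represents $\kappa$. Add the identity operator on $F^\infty$, again with zero representations. The target becomes $H\otimes\ell^2$, where $H=E\oplus F$, and it carries the representation $\theta'\otimes1$ with $\theta'=\theta\oplus0$. Transport the representation on the source by the unitary. We obtain a representation $\rho$ on $H\otimes\ell^2$ with
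$$\kappa=[\rho,\theta'\otimes1,1]\quad\text{and}\quad\rho(x)-\theta'(x)\otimes1\in\K(\wh H)\otimes\K\;.$$
Since $\theta'$ is proper, $\rho$ takes values in $\K(\wh H)\otimes\K^+$, where $\K^+$ is the unitization.

Let $j\colon\K^+\to\cO$ be the unital homomorphism with $j(e_{ik})=s_is_k^*$. Then $\rho'=(\id\otimes j)\circ\rho$ and $\theta''=\theta'\otimes1_\cO$ are proper representations on the Hilbert $(B'\otimes\cO)$-module $H\otimes\cO$. Condition \eqref{ideal} holds for $\rho'$ because, for $a\in A(U)$, the compact operator $\rho(a)-\theta'(a)\otimes1$ lies in $\K(H_\C B'(U))\otimes\K$.

Let $N\subseteq H\otimes\cO$ be the closed span of the submodules $H\otimes s_i\cO$, so that $N\cong(H\otimes\ell^2)\otimes\cO$. Both representations preserve $\wh N$, and their difference takes values in $\K(\wh N)$. On $N$ the graded cycle $(\rho',\theta'',1)$ represents the image of $\kappa$. On $H\otimes\cO$ it represents $[\rho']-[\theta'']$. These two cycles are homotopic through the module
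$$\{f\in C([0,1],H\otimes\cO)\mid f(0)\in N\}\;.$$
By Lemma~\ref{graded} they have the same class, and so $\kappa\in\Gamma$.

Finally, given any $\kappa$, represent $\kappa-[\theta]$ by a proper representation and add $\theta$. The sum is full. By the stabilization theorem it gives a full morphism into $B'\otimes\K$ with the required class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For part (1), Proposition~\ref{abs} allows us to replace $A$ and $B$ by the admissible algebras $A\otimes\cD\otimes\K$ and $B\otimes\cD\otimes\K$. Existence and uniqueness then follow from Propositions~\ref{ex} and~\ref{uniq}.

Suppose that $\kappa$ is invertible, and let $\phi$ and $\psi$ be full morphisms with classes $\kappa$ and $\kappa^{-1}$. Both composites are full and have class $1$. So there are paths of unitaries $u_s\in1+A$ and $v_t\in1+B$ with
$$u_s\psi\phi(x)u_s^*\to x\quad\text{and}\quad v_t\phi\psi(y)v_t^*\to y$$
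for $x\in\wh A$ and $y\in\wh B$. In particular $\phi$ is injective.

Let $P$, $Q$ and $\ve$ be as in Lemma~\ref{intertwine}, and put $z_t=v_t\phi(u_s)^*$. If $s$ and $t_0$ are large, then $z_t$ commutes with $\phi(P)$ within $\ve/2$ for all $t\geq t_0$. For this fixed $s$ and every $y\in\wh B$, we have
$$z_t^*yz_t\longrightarrow\phi(u_s\psi(y)u_s^*)\in\phi(\wh A)\;.$$
Apply this to the elements $y\in z_{t_0}Qz_{t_0}^*$. It shows that for large $t$ the unitary $z_{t_0}^*z_t$, with its evident path to $1$, satisfies the hypotheses of Lemma~\ref{intertwine}. So $\phi$ is asymptotically unitarily equivalent to a cocycle conjugacy over $X$, which also has class $\kappa$.

In part (2) the conditions are clearly necessary. Conversely, part (1) gives a cocycle conjugacy $\Phi\colon A\otimes\K\to B\otimes\K$ with class $\kappa$. The projections $\Phi(1\otimes e_{11})$ and $1\otimes e_{11}$ are full and have the same class in $KO_0(B)$. They are properly infinite by Proposition~\ref{abs}. So there is $w\in B\otimes\K$ with $w^*w=\Phi(1\otimes e_{11})$ and $ww^*=1\otimes e_{11}$. The map $x\mapsto w\Phi(x\otimes e_{11})w^*$ is the required cocycle conjugacy.
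\end{proof}

\section{Complex Algebras and Conjugate Linear Symmetries}

We now explain what Theorem~\ref{main} says about complex algebras. Fix a homomorphism $\ve\colon G\to\{\pm1\}$ with kernel $G_0$. An \emph{$\ve$-action} on a complex C*-algebra $C$ is an action in which $g$ is linear if $\ve(g)=1$ and conjugate linear if $\ve(g)=-1$.

Regard $C$ as a real $G$-algebra. Its complexification is $C\oplus\overline C$, so it is over $X=Y\sqcup Y$, where $Y=\Prim C$. The involution exchanges the two copies of $Y$, and so does every element outside $G_0$.

Let $C'$ be another such algebra with the same $G$-space $Y$. A Hilbert module over the real algebra $C'$ is a complex Hilbert module. A real homomorphism from $C$ to its adjointable operators is the sum of a linear and a conjugate linear homomorphism. Condition \eqref{ideal} for a single copy of $Y$ says that the conjugate linear part vanishes. Thus morphisms are complex linear on $C$, and $KK^G(X;C,C')$ is the complex ideal-related group, with $G$ acting on cycles linearly or conjugate linearly according to $\ve$. We denote it by $KK^G_\ve(Y;C,C')$.

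\begin{cor}\label{complex}
Suppose that $\ve$ is trivial or that $G$ is amenable. Let $C$ and $C'$ be stable complex C*-algebras over $Y$ with $\ve$-actions, whose restrictions to $G_0$ satisfy conditions (a)--(c) of Definition~\ref{adm}. Then every invertible element of $KK^G_\ve(Y;C,C')$ is the class of a complex linear cocycle conjugacy over $Y$.
\end{cor}

\begin{proof}
We must check that $C\oplus\overline C$ satisfies (a)--(c) for $G$. This is clear if $\ve$ is trivial. Otherwise (a) is automatic, and $F(C\oplus\overline C)$ is the algebra induced from the $G_0$-algebra $F(C)$. Its fixed point algebra is $F(C)^{G_0}$, which gives (c).

Choose $g_0\notin G_0$ and isometries $r_1,r_2\in F(C)^{G_0}$ with orthogonal ranges. For $h\in G_0$ put $t_h=r_1s_h$ and $t_{hg_0}=r_2s_h$. For each $g\in G$, the function $k\mapsto t_{k^{-1}g}$ on $G$ belongs to the induced algebra. These elements satisfy (b).
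\end{proof}

For trivial $\ve$, Corollary~\ref{complex} is the common generalization of the theorems of Kirchberg and of Gabe and Szab\'o promised in the introduction. For simple algebras the hypotheses reduce to outerness.

\begin{cor}
Let $G$ be a countable amenable group.
\begin{enumerate}
\item[(1)] Two pointwise outer actions of $G$ on stable real Kirchberg algebras are cocycle conjugate if and only if they are equivalent in real $KK^G$.
\item[(2)] Two $\ve$-actions on stable complex Kirchberg algebras, pointwise outer on $G_0$, are cocycle conjugate if and only if they are $KK^G_\ve$-equivalent.
\end{enumerate}
\end{cor}

\begin{proof}
By \cite[Section~3]{GS}, a pointwise outer action of a countable amenable group on a complex Kirchberg algebra satisfies (b) and (c). This gives (2). For (1) it remains to see that an outer automorphism of $A$ stays outer on $A_\C$. If a unitary multiplier $u$ implements it, then so does $\overline u$. Since $A_\C$ is simple, $\overline u$ is a scalar multiple of $u$. So a scalar multiple of $u$ is real, and the automorphism is inner on $A$.
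\end{proof}

\section{The real forms of $\cO_2$-stable algebras}

In this last section $G$ is trivial. A \emph{real form} of a complex C*-algebra $C$ is a real C*-algebra $A$ with $A_\C\cong C$. By \cite{BRS} the algebra $\cO_2$ has exactly one real form. We show that, when ideals are present, the involution on the primitive ideal space is the only additional invariant, and that every involution occurs.

\begin{thm}\label{forms}
Let $C$ be a separable nuclear stable complex C*-algebra with $C\cong C\otimes\cO_2$. The isomorphism classes of real forms of $C$ correspond bijectively to the conjugacy classes of homeomorphisms $\sigma$ of $\Prim C$ with $\sigma^2=\id$.
\end{thm}

\begin{proof}
Let $X=\Prim C$, and let $A$ be a real form with involution $\sigma$. We claim that $KK(X;A,A)=0$. Put $h(\Lambda)=KK(X;A,A\otimes\Lambda)$. Then $h(\Lambda\otimes\C)$ is the complex group $KK(X;C,C\otimes\Lambda_\C)$. It vanishes, because $C\cong C\otimes\cO_2$ over $X$ and $\cO_2$ is $KK$-equivalent to zero.

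The mapping cone of $\R\to\C$ is the desuspension $N=S^{-1}\R$ of \cite{Range}. A cycle for $h(\Lambda)$ and a null-homotopy of its complexification glue to a cycle for $h(\Lambda\otimes N)$. So evaluation $N\to\R$ induces a surjection $h(\Lambda\otimes N)\to h(\Lambda)$ for every $\Lambda$. Hence $h(N^{\otimes3})\to h(\R)$ is onto. By (K1) this map is induced by an element of $KK(S^{-3}\R,\R)=KO_3(\R)=0$. This proves the claim.

If $A$ and $B$ are real forms with conjugate involutions, we may regard both as algebras over $X$. The zero element of $KK(X;A,B)$ is then invertible, so $A\cong B$ by Theorem~\ref{main}. Conversely, isomorphic real forms clearly have conjugate involutions.

It remains to realize a given $\sigma$. By Theorem~\ref{tools}(1), applied to $C$ and $\overline C$, there is a conjugate linear automorphism $\tau$ of $C$ with $\tau(C(U))=C(\sigma U)$. Let $A$ be the inductive limit of the real algebras $M_{2^n}(C)$ under the maps $c\mapsto c\oplus\tau(c)$.

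The ideals of the complexification $M_{2^n}(C\oplus\overline C)$ are indexed by pairs $(U,V)$ of open sets, and conjugation exchanges $U$ and $V$. The preimage of $(U,V)$ under a connecting map is $(U\cap\sigma V,V\cap\sigma U)$. So the ideals of $A_\C$ correspond to the constant sequences $(W,\sigma W)$ with $W$ open, and conjugation replaces $W$ by $\sigma W$. Thus $\Prim(A_\C)\cong X$ with involution $\sigma$. The algebra $A_\C$ is separable, nuclear and stable, and it is $\cO_2$-stable because this property passes to inductive limits \cite{TW}. By Theorem~\ref{tools}(1), $A_\C\cong C$.
\end{proof}

For example, $C([0,1],\cO_2\otimes\K_\C)$ has exactly two real forms. They have isomorphic complexifications, and all their ideals have trivial united $K$-theory.

\end{document}
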